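\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
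\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Ricci curvature bounds up to the uniqueness threshold]
{Ricci curvature bounds for spin systems\\ up to the uniqueness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a non-perturbative method for proving curvature bounds for
two-spin systems on arbitrary graphs of bounded degree. Coupling
independence is shown to be equivalent to the existence of finite-range
reversible dynamics with positive coarse Ricci curvature. It also implies
that, for every such finite-range dynamics, the Hessian of the entropy is
bounded below by almost the spectral gap on a dimension-free neighborhood
of equilibrium, and that suitably ordered heat-bath updates contract the
discrete transport distance globally. The results apply to the hard-core
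model on all graphs up to the tree uniqueness threshold, which is sharp,
and to the Ising model on $\Z^d$ up to the critical point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A positive lower bound on the Ricci curvature forces the heat flow to
contract transport distances, and with the contraction come a spectral
gap and a logarithmic Sobolev inequality \cite{BE85}. Two versions of this
principle are widely used for Markov chains. The \emph{coarse} Ricci
curvature of Ollivier \cite{Oll09} is the contraction rate in an
$L^1$-Wasserstein distance; it is the quantity estimated by path coupling.
The \emph{entropic} Ricci curvature of Erbar--Maas \cite{EM12} and Mielke
\cite{Mie13} is the modulus of convexity of the entropy with respect to a
discrete transport distance $\cW$.

For interacting systems these bounds have mostly been tied to weak
interactions. Consider the hard-core model with activity $\lambda$ on a
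graph of maximal degree $\Delta$. The perturbative criterion of Erbar,
Henderson, Menz and Tetali \cite{EHMT17}, which is our starting point,
gives positive entropic curvature for $\lambda\le1/\Delta$. Pedrotti
\cite{Ped23} obtained further bounds of this type from contractive
couplings. Path coupling reaches $2/(\Delta-2)$ \cite{DG00,LV99}. The
functional inequalities, on the other hand, hold up to the tree uniqueness
threshold
\[
 \lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}
 \sim\frac e\Delta\;,
\]
by correlation decay and spectral independence \cite{Wei06,ALO20,CLV21}.
Coupling arguments reach this threshold under geometric assumptions, such
as subexponential growth, where one can update large balls
\cite{DSVW04,Wei06}, or girth at least seven and large degree, after a
burn-in \cite{EHSVY19}. On a general graph the boundary of a ball is as
large as the ball, and the first of these arguments breaks down.

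In this work we show that curvature bounds persist up to the threshold on
all graphs. We consider probability measures on the subsets $x$ of the
vertex set of a finite graph $(V,E)$ of maximal degree at most $\Delta$,
of the form
\begin{align}\label{eq:pi}
 \pi(x)~\propto~\prod_{v\in x}\lambda_v\prod_{uv\in E:\ u,v\in x}a_{uv}\;,
 \qquad \lambda_v\in[K^{-1},K]\;,\quad a_{uv}\in\{0\}\cup[K^{-1},K]\;.
\end{align}
This class contains the hard-core model and Ising models with couplings of
either sign. We write $\cX$ for the support of $\pi$. Following
\cite{CZ23}, we call $\pi$ \emph{coupling independent} with constant $J$
if any two of its conditional measures whose boundary conditions differ at
one site can be coupled at expected Hamming distance at most $J$. An
\emph{$\ell$-local dynamics} on $\Lambda\subset V$ is a $\pi$-reversible
chain that updates the spins in $\Lambda$, with range and rates controlled
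by $\ell$; see Definition~\ref{def:local}. Finally, $W_w$ denotes the
$L^1$-Wasserstein distance for the metric $\sum_{v\in x\triangle y}w_v$.

\begin{theorem}\label{thm:coarse}
The following are equivalent. The constants in each statement depend only
on $\Delta$, $K$ and the constants in the other.
\begin{enumerate}[(i)]
\item $\pi$ is coupling independent with constant $J$.
\item There are $\ell,\kappa>0$ such that every $\Lambda\subset V$ carries
an $\ell$-local dynamics $L$ and weights $w_v\in[\ell^{-1},\ell]$ with
\[
 W_w\big(e^{tL}(x,\cdot),e^{tL}(y,\cdot)\big)~\le~
 e^{-\kappa t}\sum_{v\in x\triangle y}w_v
 \qquad\text{for }t\ge0,\ x,y\in\cX,\ x\triangle y\subset\Lambda\;.
\]
\end{enumerate}
\end{theorem}

The passage from contraction to bounds on influences is due to Blanca et
al.\ \cite{BCC21} and Liu \cite{Liu21}; see also \cite{CFGZZ24}. The new
implication is the converse, (i)$\Rightarrow$(ii). It shows that path
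coupling of local dynamics in a weighted Hamming metric works on any graph
as soon as its necessary condition is met.

Our second result concerns the Hessian of the relative entropy $\cH$ in
the geometry of \cite{EM12}. It applies to every local dynamics, in
particular to the single-site Glauber dynamics studied in \cite{EHMT17}.

\begin{theorem}\label{thm:entropic}
Let $\pi$ be coupling independent with constant $J$, and let $L$ be an
$\ell$-local dynamics on $V$. Its spectral gap $\gamma$ is bounded below in
terms of $\Delta,K,J,\ell$. For every $\eta>0$ there is
$\eps=\eps(\Delta,K,J,\ell,\eta)>0$ such that
\[
 \Hess\cH(\rho)~\ge~\gamma-\eta
\]
at every probability density $\rho$ satisfying
$|\log\rho(x)-\log\rho(y)|\le\eps|x\triangle y|$ for all $x,y\in\cX$.
\end{theorem}

The constant is optimal, since the smallest eigenvalue of the Hessian at
$\rho=1$ is $\gamma$. The content of the theorem is that $\eps$ does not
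depend on $|V|$. The admissible densities may have entropy proportional to
$|V|$, and $\log\rho$ need not be a sum of local terms.

Together the two constructions give a global contraction estimate. Let
$U_v$ be the heat-bath update of the spin at $v$, and let $\cW$ be the
transport distance of the Glauber dynamics $\sum_v(U_v-1)$.

\begin{theorem}\label{thm:global}
Let $\pi$ be coupling independent with constant $J$. There is a random
sequence of sites $v_1,\dots,v_N$, in which the expected number of
occurrences of each site is at most $C(\Delta,K,J)$, such that
$P=\EE[U_{v_N}\cdots U_{v_1}]$ satisfies
\[
 \cW(P\rho_0,P\rho_1)~\le~\tfrac12\,\cW(\rho_0,\rho_1)
\]
for all probability densities $\rho_0,\rho_1$. The same holds for the
$L^1$-Wasserstein distance of the Hamming metric.
\end{theorem}

All three theorems hold for the hard-core model with
$\lambda<\lambda_c(\Delta)$, uniformly over graphs of maximal degree
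$\Delta$, and their conclusions fail for $\lambda>\lambda_c(\Delta)$. They
also hold for the Ising model on $\Z^d$ for every $\beta<\beta_c(d)$.

We stress that we do not prove a global bound $\Ric>0$ in the sense of
\cite{EM12}. For single-site dynamics such a bound is false under our
hypothesis, see Remark~\ref{rem:neg}. Moreover, the order of the updates
in Theorems~\ref{thm:coarse} and~\ref{thm:global} is part of the
construction, and we make no such claim for independent uniform updates.

The proofs split $V$ into a bounded number of sparse classes and add one
class at a time. Once the previous classes are averaged out, the new class
interacts only weakly, so each step is perturbative although the system is
not. That decimation leads to weak interactions is familiar on $\Z^d$
\cite{MO93}. The difficulty on a general graph is to carry out the
averaging with bounded range, and we do it with the dynamics built in the
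previous step. We measure progress by the Lipschitz constant of the
logarithm of the density, as in \cite{CMS24}. For
Theorem~\ref{thm:entropic} we pass from gradients to one-forms, in the
spirit of \cite{HS94}, and show that the spectral gap is certified by a
Bochner inequality of bounded range. Explicit inequalities of this kind
were recently found on graphs of girth at least five by Chen and Liu
\cite{CL26}.

\medskip
\textbf{Organization:} Section~\ref{sec:prelim} contains the definitions
and two preliminary lemmas. The three theorems are proved in
Section~\ref{sec:main}. In Section~\ref{sec:examples} we verify their
hypothesis for the hard-core and Ising models.

\section{Curvature bounds for spin systems}\label{sec:prelim}

\subsection{Spin systems and local dynamics}

Let $d$ be the graph distance and let $N_r(u)$ be the closed ball of
radius $r$ around $u$. For $S\subset V$ put $x^S=x\triangle S$, and let
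$\nabla_Sf(x)=f(x^S)-f(x)$ if $x^S\in\cX$ and $\nabla_Sf(x)=0$ otherwise.
We identify a site $v$ with $\{v\}$ and set
\[
 \delta_v(f)=\|\nabla_vf\|_\infty\;,\qquad
 \Lip_B(f)=\max_{v\in B}\delta_v(f)\;,\qquad \Lip=\Lip_V\;.
\]
The set $\cX$ is closed under taking subsets. Passing from $x$ to $y$
through $x\cap y$ therefore gives
\begin{align}\label{eq:path}
 |f(x)-f(y)|~\le~\sum_{v\in x\triangle y}\delta_v(f)\;.
\end{align}
We have $\pi(x^v)\le K^{\Delta+1}\pi(x)$ for $x\in\cX$, a property we call
\emph{finite energy}. In particular, given all other spins, a set $Z$
contains no particle with probability at least $c(\Delta,K)^{|Z|}$.

A \emph{$\Lambda$-fiber} is the set of configurations with prescribed
spins outside $\Lambda$. We write $E_\Lambda$, $\Var_\Lambda$,
$\Cov_\Lambda$ for expectation, variance and covariance conditioned on the
fiber. Thus $U_v=E_v=1+p_v\nabla_v$ with
$p_v(x)=\pi(x^v)/(\pi(x)+\pi(x^v))$. By finite energy there is
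$b=b(\Delta,K)>0$ such that
\begin{align}\label{eq:b}
 E_Zp_v(x)\ge2b\qquad\text{if } Z\subset N_1(v)\setminus v
 \text{ and }(x\setminus Z)^v\in\cX\;.
\end{align}
Unmarked norms, scalar products and adjoints refer to $L^2(\pi)$.

\begin{definition}\label{def:local}
Let $\ell\ge1$ be an integer. An \emph{$\ell$-local dynamics on $\Lambda$}
is a generator $L=\sum_Sc_S\nabla_S$, where $S$ runs over the non-empty
subsets of $\Lambda$ of diameter at most $\ell$, such that
\begin{enumerate}[(i)]
\item $c_S(x)=0$ if $x^S\notin\cX$, and otherwise
$\pi(x)c_S(x)=\pi(x^S)c_S(x^S)$;
\item $0\le c_S\le\ell$, and $c_S$ depends only on the spins within
distance $\ell$ of $S$;
\item $c_v(x)\ge\ell^{-1}$ whenever $v\in\Lambda$ and $x^v\in\cX$.
\end{enumerate}
\end{definition}

Such a chain is irreducible on every $\Lambda$-fiber, so
$e^{tL}\to E_\Lambda$. Constants $c,C>0$ may change from line to line. They
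depend only on $\Delta,K,J$ and on the parameters of the dynamics under
discussion, never on the graph or on $\Lambda$.

\subsection{Coarse and entropic Ricci bounds}

For weights on $\Lambda$ put
$\|f\|_w=\max_{v\in\Lambda}\delta_v(f)/w_v$. By Kantorovich duality and
\eqref{eq:path}, the estimate in Theorem~\ref{thm:coarse}(ii) is
equivalent to
\begin{align}\label{eq:lin-contr}
 \|e^{tL}f\|_w~\le~e^{-\kappa t}\|f\|_w\qquad\text{for all }f\;.
\end{align}

Next we recall the setting of \cite{EM12}. Let
$\theta(s,t)=\int_0^1s^\alpha t^{1-\alpha}\,\mathrm d\alpha$, with partial
derivatives $\theta_1,\theta_2$. For a positive density $\rho$ put
$\hat\rho_S(x)=\theta(\rho(x),\rho(x^S))$ and
\[
 B_{S,T}~=~\tfrac12(\nabla_S\psi)^2\,\theta_1\big(\rho(x),\rho(x^S)\big)
 \nabla_T\rho+\hat\rho_S\,\nabla_S\psi\,\nabla_T\psi\;.
\]
The Riemannian metric associated with a local dynamics on $V$, and the
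Hessian of $\cH(\rho)=\pi[\rho\log\rho]$, are
\[
 \cA(\rho,\psi)=\frac12\sum_S\pi\big[c_S\hat\rho_S(\nabla_S\psi)^2\big]\;,
 \qquad \cB(\rho,\psi)=\sum_{S,T}\pi[c_Sc_TB_{S,T}]\;.
\]
The notation $\Hess\cH(\rho)\ge\kappa$ means
$\cB(\rho,\cdot)\ge\kappa\cA(\rho,\cdot)$, and $\Ric\ge\kappa$ means that
this holds at every positive $\rho$. The distance $\cW$ is the Riemannian
distance, extended continuously to all densities. A tangent vector
$\dot\rho$ has length $\sup_\psi\pi[\dot\rho\psi]/\cA(\rho,\psi)^{1/2}$.
Hence a $\pi$-preserving Markov operator $P$ is $\alpha$-Lipschitz for
$\cW$ provided that
\begin{align}\label{eq:dual}
 \cA(\rho,P^*\psi)~\le~\alpha^2\cA(P\rho,\psi)
 \qquad\text{for all }\rho>0\text{ and }\psi\;.
\end{align}
If $L'$ is any local dynamics, with rates $c'_T$, then differentiation and
reversibility give
\begin{align}\label{eq:deriv}
 \frac{\mathrm d}{\mathrm ds}\cA\big(e^{sL'}\rho,e^{(t-s)L'}\psi\big)
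 ~=~2\sum_{S,T}\pi[c_Sc'_TB_{S,T}]\;,
\end{align}
with $B_{S,T}$ evaluated at the evolved functions. The following estimate
for commuting moves is the computation underlying
\cite{EM12,FM16,EHMT17}.

\begin{lemma}\label{lem:square}
If both dynamics are $\ell$-local and $d(S,T)>\ell$, then
\[
 \pi[c_Sc'_TB_{S,T}]~\ge~
 \tfrac14\pi\big[c_Sc'_T\hat\rho_S(\nabla_T\nabla_S\psi)^2\big]\;.
\]
\end{lemma}

\begin{proof}
The weight $\pi c_Sc'_T$ is invariant under $x\mapsto x^S$ and
$x\mapsto x^T$. Put $g=\nabla_S\psi$. Symmetrizing under the first map and
using the concavity of $\theta$, we bound the left-hand side below by
$\pi[c_Sc'_T(\frac14g^2\nabla_T\hat\rho_S-\frac12\hat\rho_Sg\nabla_Tg)]$.
By the second symmetry, $g^2\nabla_T\hat\rho_S$ may be replaced by
$\hat\rho_S\nabla_T(g^2)$. Finally,
$\nabla_T(g^2)-2g\nabla_Tg=(\nabla_Tg)^2$.
\end{proof}

\subsection{Coupling independence}

In dual form, coupling independence says that
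$\Lip(E_\Lambda f)\le J\Lip(f)$ for all $\Lambda$ and $f$. It implies
spatial decay, by an argument from \cite{CFGZZ24}.

\begin{lemma}\label{lem:decay}
Let $\pi$ be coupling independent and put
$\omega(r)=2J\cdot2^{-r/\lceil2J\rceil}$. If $f$ does not depend on the
spins in $N_r(u)$, then $\delta_u(E_\Lambda f)\le\omega(r)\Lip(f)$ for
every $\Lambda$.
\end{lemma}

\begin{proof}
Let $\omega_0(r)\le J$ be the optimal constant and let
$r\ge k:=\lceil2J\rceil$. We may assume $u\notin\Lambda$. Take an optimal
coupling of the conditional measures on the fibers of $x$ and $x^u$. For
some $1\le j\le k$, the expected number of disagreements at distance $j$
from $u$ is at most $1/2$. The function
$g=E_{\Lambda\setminus N_j(u)}f$ satisfies $E_\Lambda g=E_\Lambda f$. By
the Markov property, the only sites of $\Lambda\cup u$ on which it depends
are those at distance $j$ from $u$, and at these sites
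$\delta_v(g)\le\omega_0(r-k)\Lip(f)$. Thus
$\omega_0(r)\le\frac12\omega_0(r-k)$ by \eqref{eq:path}.
\end{proof}

We fix a large integer $r=r(\Delta,K,J)\ge2$. We require
$\omega(r-1)\le b/8$ and one similar condition, stated in the proof of
Proposition~\ref{prop:hodge}. By greedy coloring, we partition $V$ into
classes $V_1,\dots,V_q$, with $q\le(\Delta+1)^r$, such that distinct sites
of a class are at distance more than $r$.

\section{A non-perturbative approach to Ricci bounds}\label{sec:main}

Throughout this section $\pi$ is coupling independent, except in the proof
of (ii)$\Rightarrow$(i) in Theorem~\ref{thm:coarse}. That proof uses only
Lemma~\ref{lem:max} and Corollary~\ref{cor:speed}, which do not need the
assumption.

\subsection{Gradient estimates for local dynamics}

The function $\phi_t=\log e^{tL}e^\phi$ solves
$\partial_t\phi_t=H\phi_t$, where
\[
 H\phi=e^{-\phi}Le^\phi=\sum_Sc_S\big(e^{\nabla_S\phi}-1\big)\;.
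\]
We call this the logarithmic flow of $L$. Estimates for the linear flow
$e^{tL}f$ follow by taking $\phi=sf$ and letting $s\to0$.

\begin{lemma}\label{lem:max}
Let $L$ be $\ell$-local on $B$ and let $\Lip_B(\phi)\le\alpha$. Let
$u\in V$ and $x,x^u\in\cX$ satisfy $\nabla_u\phi(x)=\delta_u(\phi)$. Then
\[
 \nabla_uH\phi(x)~\le~C_\alpha\max_{v\in B\cap N_{2\ell}(u)}\delta_v(\phi)\;.
\]
\end{lemma}

\begin{proof}
If $u\notin S$ and $c_S(x)=c_S(x^u)>0$, then
$\nabla_S\phi(x^u)-\nabla_S\phi(x)=\nabla_u\phi(x^S)-\nabla_u\phi(x)\le0$.
So a move that neither reads nor changes the spin at $u$ contributes a
non-positive amount. The remaining moves are bounded in number, and we
estimate each of them by \eqref{eq:path}.
\end{proof}

Since $\delta_u(\phi_t)$ is a maximum of finitely many smooth functions of
$t$, the lemma bounds its right derivative. In particular, the linear flow
satisfies, for bounded times,
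\begin{align}\label{eq:crude}
 \delta_u(e^{tL}f)~\le~\delta_u(f)+C\Lip_B(f)\qquad(u\in V)\;.
\end{align}

\begin{corollary}\label{cor:speed}
Let $(\phi_t)_{t\ge0}$ be a concatenation of logarithmic flows of
$\ell$-local dynamics on subsets of $B$. Suppose that
$\Lip_B(\phi_t)\le Ce^{-\kappa t}$. Then
$\delta_u(\phi_t)\le\delta_u(\phi_0)+C$ for all $u\in V$ and $t\ge0$. If
$\phi_0$ does not depend on $B\cap N_n(u)$, then
\[
 \delta_u(\phi_t)~\le~\delta_u(\phi_0)+Ce^{-n/C}\;.
\]
The same holds for linear flows.
\end{corollary}

\begin{proof}
The first claim follows by integrating Lemma~\ref{lem:max}. For the
second, the quantity $\max_{v\in B}e^{-d(u,v)}\delta_v(\phi_t)$ is
initially at most $Ce^{-n}$, and by the lemma it grows at most by a factor
$e^{Ct}$. Hence the right derivative of $\delta_u(\phi_t)$ is at most
$C\min\{e^{Ct-n},e^{-\kappa t}\}$, and we integrate again.
\end{proof}

To deal with singular densities we use the \emph{double sweep} $\Sigma$ of
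a set $B$. This Markov kernel applies heat-bath updates at all sites of
$B\cap V_1$, then of $B\cap V_2$, and so on, and then repeats the whole
sweep once. Updates within a class commute, so information travels a
distance at most $2q$. In particular, $\Sigma(x,\cdot)$ and
$\Sigma(x^u,\cdot)$ can be coupled to differ only on
$u\cup(B\cap N_{2q}(u))$. The same is true for $\Sigma^*$, which performs
the updates in reverse order. Thus both kernels satisfy
\eqref{eq:crude}.

\begin{lemma}\label{lem:sweep}
There is $C_0=C_0(\Delta,K)\ge1$ such that
$\Sigma\rho(x)\le e^{C_0}\Sigma\rho(x^u)$ for all $\rho\ge0$, $u\in B$ and
$x,x^u\in\cX$.
\end{lemma}

\begin{proof}
Write $\Sigma(x,y)=\sum_z\sigma(x,z)\sigma(z,y)$, where the single sweep
$\sigma$ is a product of one update probability per site. Such a factor
vanishes if it places a particle next to an incompatible one, and is at
least $c$ otherwise. Let $z'=z\setminus(B\cap N_1(u))$. Replacing $(x,z)$
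by $(x^u,z')$ creates no vanishing factor and changes only the factors at
sites of $N_2(u)$. The map $z\mapsto z'$ is at most
$2^{\Delta+1}$-to-one. Hence $\Sigma(x,y)\le e^{C_0}\Sigma(x^u,y)$.
\end{proof}

\subsection{A dynamics with positive coarse curvature}

A \emph{move at $v$} is a $\pi$-reversible Markov kernel that is an
average of products of heat-bath updates at sites within bounded distance
of $v$, the products having bounded expected length. Every dynamics
constructed below has the form $\sum_vm_v(M_v-1)$ with moves $M_v$.

\begin{proposition}\label{prop:construct}
For every $\Lambda\subset V$ there are a local dynamics $L$ on $\Lambda$,
weights $w_v>0$, a rate $\kappa>0$, and a product
$\Pi=e^{t_kL_k}\cdots e^{t_1L_1}$ of semigroups of local dynamics on
subsets of $\Lambda$, with the following properties.
\begin{enumerate}[(a)]
\item If $\|\phi\|_w=a\in(0,1]$ and $\nabla_u\phi(x)=aw_u$ with
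$u\in\Lambda$, then $\nabla_uH\phi(x)\le-\kappa aw_u$.
\item If $\Lip_\Lambda(\phi)\le C_0$, then $\Lip_\Lambda$ stays bounded
along the logarithmic flows composing $\Pi$, and
$\|\log\Pi e^\phi\|_w\le1$.
\end{enumerate}
The locality parameters and the numbers $w_v^{\pm1},\kappa^{-1},k,t_j$ are
bounded in terms of $\Delta,K,J$.
\end{proposition}

By the maximum principle, (a) gives
\begin{align}\label{eq:log-contr}
 \|\log e^{tL}e^\phi\|_w~\le~e^{-\kappa t}\|\phi\|_w
 \qquad\text{whenever }\|\phi\|_w\le1\;,
\end{align}
and hence also \eqref{eq:lin-contr}.

\begin{proof}
We treat the sets $\Lambda\cap(V_1\cup\dots\cup V_i)$ by induction on $i$,
starting from the empty set. Suppose that $L,w,\kappa,\Pi$ have been
constructed for $B$, and let $A$ be the next class. The constants may
deteriorate at each step, which is harmless because $r$ and $q$ are
already fixed.

\smallskip
\emph{Step 1: averaging over $B$.} Let $\Sigma$ be the double sweep of $B$
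and consider the Markov kernel
\[
 Y~=~(e^{\tau L}\Pi\Sigma)^*~=~\Sigma^*\Pi^*e^{\tau L}\;.
\]
By \eqref{eq:lin-contr} and \eqref{eq:crude},
\begin{align}\label{eq:Y-lip}
 \Lip_B(Yf)\le Ce^{-\kappa\tau}\Lip_B(f)\;,\qquad
 \delta_u(Yf)\le\delta_u(e^{\tau L}f)+Ce^{-\kappa\tau}\Lip_B(f)\;.
\end{align}
On the $B$-fiber of $x$, the density of $Y(x,\cdot)$ is proportional to
$e^{\tau L}\Pi\Sigma\one_x$. By Lemma~\ref{lem:sweep}, (b) and
\eqref{eq:log-contr}, its logarithm has Lipschitz constant at most
$Ce^{-\kappa\tau}$ on that fiber. Its conditional laws on a set
$Z\subset B$ are therefore close to those of $\pi$:
\begin{align}\label{eq:DLR}
 \|Yf-YE_Zf\|_\infty~\le~
 \big(\exp(C|Z|e^{-\kappa\tau})-1\big)\|f\|_\infty\;.
\end{align}

Let $\zeta>0$. We claim that for large $\tau$, whenever $x,x^u\in\cX$,
\begin{align}
 \sum_{v\in A}|\nabla_uYp_v(x)|&\le\zeta/2&&(u\in B)\;,\label{eq:Y1}\\
 \sum_{v\in A\setminus u}|\nabla_uYp_v(x)|&\le b/4\;,\qquad
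 Yp_u(x)\ge3b/2&&(u\in A)\;.\label{eq:Y2}
\end{align}
Each sum equals $\nabla_uYf(x)$ for a function $f=\sum_v\pm p_v$. The
balls $N_1(v)$, $v\in A$, are disjoint, so $\Lip(f)\le1$. Thus
\eqref{eq:Y1} follows from \eqref{eq:Y-lip}. The lower bound in
\eqref{eq:Y2} follows from \eqref{eq:b} and \eqref{eq:DLR} with
$Z=B\cap N_1(u)$.

For the sum in \eqref{eq:Y2}, take $Z=B\cap N_n(u)$ and $g=E_Zf$. Then
$\Lip(g)\le J$ and $g$ does not depend on $Z$. Since $f$ does not depend
on $N_{r-1}(u)$, Lemma~\ref{lem:decay} gives $\delta_u(g)\le b/8$.
Corollary~\ref{cor:speed} and \eqref{eq:Y-lip} now yield
\[
 \delta_u(Yg)~\le~b/8+Ce^{-n/C}+Ce^{-\kappa\tau}\;.
\]
Only the terms of $f$ with $d(u,v)\le n+1$ contribute to $f-g$. So for
fixed $n$, \eqref{eq:DLR} shows that $\|Yf-Yg\|_\infty\to0$ uniformly as
$\tau\to\infty$. Choosing first $n$ and then $\tau$ proves the claim.

\smallskip
\emph{Step 2: localization.} For $v\in A$, let $Y_v$ be obtained from $Y$
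by deleting every update in the sweeps, and every move in the generators,
that can update a site outside $N_{R-1}(v)$. Then $Y_v$ preserves $\pi$,
reads only spins in $N_R(v)$, and changes only spins in $B$. Put
$h_v=Y_vp_v$.

Run $Y$ and $Y_v$ with the same Poisson clocks and the same update
randomness. Their outputs on $N_1(v)$ can differ only if there is a
time-ordered chain of at least $R/C-C$ clock rings that ends near $v$ and
in which consecutive rings are at bounded distance. The expected number of
such chains of length $j$ is at most $C_\tau^j/j!$. Consequently
$(\Delta+1)^R\|h_v-Yp_v\|_\infty\to0$ as $R\to\infty$. Moreover
$\nabla_uh_v=0$ for $d(u,v)>R$. For large $R$ we thus obtain, whenever
$x,x^u\in\cX$,
\begin{align}\label{eq:h}
 \sum_{v\in A}|\nabla_uh_v(x)|\le\zeta\quad(u\in B)\;,\qquad
 \sum_{v\in A\setminus u}|\nabla_uh_v(x)|\le\frac b2\;,\quad
 h_u(x)\ge b\quad(u\in A)\;.
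\end{align}

\smallskip
\emph{Step 3: the new dynamics.} Suppose $\Lip_{A\cup B}(\phi)\le C_0$, and
run the logarithmic flows of $\Pi$ followed by that of $L$. By (b),
\eqref{eq:log-contr} and Corollary~\ref{cor:speed}, $\Lip_A$ stays below a
constant $a_0$ for all time. For parameters $0<\mu\le1\le m$ put
$\xi=\mu/m$ and define
\begin{gather*}
 M_v=Y_vU_vY_v^*\;,\qquad L'=mL+\sum_{v\in A}(M_v-1)\;,\qquad
 \Pi'=e^{\kappa^{-1}\log(1/\xi)L}\,\Pi\;,\\
 w'_v=a_0\quad(v\in A)\;,\qquad w'_v=\xi w_v\quad(v\in B)\;.
\end{gather*}
Then $M_v$ is a move, and it flips the spin at $v$ with probability $h_v$.
The kernels $Y_v$ and $Y_v^*$ stay put with probability bounded below, so
$M_v(x,x^v)\ge c$ when $x^v\in\cX$. Hence $L'$ is a local dynamics on
$A\cup B$. Property (b) holds by the choice of $a_0$ and
\eqref{eq:log-contr}.

The parameters are chosen in the order $\mu,\zeta,\tau,R,m$. In the next
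step, constants in $O(\cdot)$ may depend on all of them except $m$.

\smallskip
\emph{Step 4: proof of (a).} Let $\|\phi\|_{w'}=a\le1$ and
$\nabla_u\phi(x)=aw'_u$, and put $s=aa_0$. Write
$H'=mH+\sum_{v\in A}H_v$ with $H_v\phi=e^{-\phi}M_ve^\phi-1$. As in
Lemma~\ref{lem:max}, $\nabla_uH_v\phi(x)\le0$ for $d(u,v)>R$.

For $y\in\{x,x^u\}$ let $\bar y=y\setminus(B\cap N_{2R}(u))$. Changing
spins in $B\cap N_{2R}(u)$ changes $\phi$ by $O(a\xi)$. Hence, for
$v\in A\cap N_R(u)$,
\begin{align}\label{eq:Hv}
 H_v\phi(y)~=~h_v(y)\big(e^{\nabla_v\phi(\bar y)}-1\big)+O(a\xi)\;.
\end{align}
Here we used that $\bar y^v\in\cX$ whenever $h_v(y)>0$.

Suppose first that $u\in B$. Then $\bar y$ is the same for both values of
$y$. Also $\|\phi\|_w=a\xi$, and this value is attained at $(u,x)$. By (a)
for $L$, \eqref{eq:h} and \eqref{eq:Hv},
\[
 \nabla_uH'\phi(x)~\le~-\kappa\mu aw_u+\zeta ae^{a_0}+O(a\xi)\;.
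\]
For small $\zeta$ and large $m$, this is at most
$-\frac12\kappa\mu aw_u\le-\frac12\kappa aw'_u$.

Suppose next that $u\in A$. Then $\nabla_u\phi(\bar x)=s+O(a\xi)$, so
\[
 \nabla_uH_u\phi(x)=h_u(x^u)(e^{-s}-1)-h_u(x)(e^s-1)+O(a\xi)
 \le-b(e^s-1)+O(a\xi)\;.
\]
A site $v\in A\setminus u$ is not adjacent to $u$, so it can be flipped in
both or in neither of $\bar x$ and $\bar x^u$. In the first case, since
$\delta_u(\phi)=s$,
\[
 \nabla_v\phi(\bar x^u)-\nabla_v\phi(\bar x)
 =\nabla_u\phi(\bar x^v)-\nabla_u\phi(\bar x)\le O(a\xi)\;.
\]
In both cases \eqref{eq:Hv} gives
$\nabla_uH_v\phi(x)\le|\nabla_uh_v(x)|(e^s-1)+O(a\xi)$. Finally,
Lemma~\ref{lem:max} gives $m\nabla_uH\phi(x)\le C_1\mu a$, where $C_1$
depends only on the data for $B$. Summing and using \eqref{eq:h}, we get
\[
 \nabla_uH'\phi(x)~\le~-\frac b2(e^s-1)+C_1\mu a+O(a\xi)\;.
\]
This is at most $-\frac b4s=-\frac b4aw'_u$ if $C_1\mu\le ba_0/8$ and $m$
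is large. Thus (a) holds with $\kappa'=\min\{\kappa/2,b/4\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Proposition~\ref{prop:construct} gives \eqref{eq:lin-contr}, so (i)
implies (ii). Conversely, assume (ii) and let $\Lip(f)\le1$.
Corollary~\ref{cor:speed} gives $\Lip(e^{tL}f)\le C$ for all $t$. Letting
$t\to\infty$, we obtain $\Lip(E_\Lambda f)\le C$.
\end{proof}

We record two static consequences for later use. Put
$\partial_vf(x)=\one_{v\in x}\big(f(x)-f(x\setminus v)\big)$.

\begin{corollary}\label{cor:static}
\begin{enumerate}[(i)]
\item $\Var_\Lambda f\le C\sum_{v\in\Lambda}E_\Lambda(\partial_vf)^2$ for
all $\Lambda$ and $f$.
\item For all $n$ and $\zeta>0$ there is $n'=n'(\Delta,K,J,n,\zeta)$ with
the following property. For every $v$, the joint law of the spins in
$N_n(v)$ and the spins outside $N_{n'}(v)$ has density in
$[1-\zeta,1+\zeta]$ with respect to the product of the two marginals.
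\end{enumerate}
\end{corollary}

\begin{proof}
Applying \eqref{eq:lin-contr} to eigenfunctions shows that $L$ has
spectral gap at least $\kappa$ on every fiber. By finite energy and the
paths used in \eqref{eq:path}, the Dirichlet form of any local dynamics on
$\Lambda$ is comparable to $\sum_{v\in\Lambda}E_\Lambda(\partial_vf)^2$.
This proves (i).

For (ii), let $\Lambda=V\setminus N_n(v)$ and let $\rho$ be the indicator
of a possible configuration outside $N_{n'}(v)$. The function $\Sigma\rho$
does not depend on $N_{n'-2q}(v)$. For large $n'$ it is positive with
$\Lip(\log\Sigma\rho)\le C_0$, by Lemma~\ref{lem:sweep}. Since
$e^{tL}\Pi\Sigma\rho\to E_\Lambda\rho$, Corollary~\ref{cor:speed} gives
$\delta_u(\log E_\Lambda\rho)\le Ce^{-(n'-n)/C}$ for $u\in N_n(v)$. The
density in question is $E_\Lambda\rho/\pi[\rho]$, so the claim follows
from \eqref{eq:path}.
\end{proof}

\subsection{Almost closed forms are almost exact}

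Let $z_v(x)=\one_{v\notin x}\,\pi(x\cup v)/\pi(x)$. The operators
$\partial_v$ are bounded and commute with each other, and
\[
 \partial_v^*g(x)=\one_{v\in x}\,g(x)-z_v(x)g(x\cup v)\;.
\]
If $d(u,v)\ge2$, then $\partial_u$ also commutes with $\partial_v^*$. For
$v\notin B$, finite energy shows that on each fiber $E_Bz_v$ is either
zero or at least $c(\Delta,K)$.

\begin{lemma}\label{lem:comm}
For all $B\subset V$ and all $g$,
\[
 \sum_{v\notin B}\|\partial_vE_Bg-E_B\partial_vg\|^2~\le~C\|g-E_Bg\|^2\;.
\]
\end{lemma}

\begin{proof}
Adding a particle at $v$ tilts the conditional law on $B$ by
$z_v/E_Bz_v$. Hence, for $v\in x$, the commutator at $x$ equals
$\Cov_B(g,z_v)/E_Bz_v$ evaluated at $x\setminus v$. Its squared norm is
thus at most $C\pi[\Cov_B(g,z_v)^2]$. By Corollary~\ref{cor:static}(i),
$\Var_B(\sum_vt_vz_v)\le C\sum_vt_v^2$ for all real $t_v$. By duality,
$\sum_v\Cov_B(g,z_v)^2\le C\Var_Bg$.
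\end{proof}

A \emph{one-form} on $B$ is a family $F=(F_v)_{v\in B}$ of functions with
$F_v(x)=0$ for $v\notin x$. We write
\[
 \|F\|_B^2=\sum_{v\in B}\|F_v\|^2\;,\qquad
 \partial_B^*F=\sum_{v\in B}\partial_v^*F_v\;,\qquad
 \cC(F)=\sum_{u\ne v}\|\partial_uF_v-\partial_vF_u\|^2\;.
\]
The last quantity is unchanged when we add a gradient $\partial f$ to $F$.

\begin{proposition}\label{prop:hodge}
Every one-form on $V$ satisfies $\min_f\|F-\partial f\|_V^2\le C\,\cC(F)$.
\end{proposition}

\begin{proof}
We again add one class $A$ to a set $B$ for which the claim is known. The
orthogonal decomposition of a one-form on $B$ into a gradient and an
element of $\ker\partial_B^*$, together with
Corollary~\ref{cor:static}(i), then gives
\begin{align}\label{eq:hodgeB}
 \|F\|_B^2~\le~C\big(\|\partial_B^*F\|^2+\cC(F)\big)\;.
\end{align}
Let $F$ be a one-form on $A\cup B$ and let $m\ge1$. Constants below do not
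depend on $m$. Subtracting a gradient, we may assume that $F$ minimizes
$\|F\|_A^2+m\|F\|_B^2$ in its class, so that
\begin{align}\label{eq:gauge}
 \partial_A^*F+m\,\partial_B^*F=0\;.
\end{align}
For $d(u,v)\ge2$ we have
\begin{align}\label{eq:weitz}
 \langle\partial_u^*F_u,\partial_v^*F_v\rangle
 =\langle\partial_vF_u,\partial_uF_v\rangle
 \ge\tfrac12\|\partial_vF_u\|^2
 -\tfrac12\|\partial_uF_v-\partial_vF_u\|^2\;.
\end{align}
Taking the scalar product of \eqref{eq:gauge} with $\partial_B^*F$, we get
\[
 m\|\partial_B^*F\|^2
 +\frac12\sum_{\substack{u\in A,\ v\in B\\ d(u,v)\ge2}}\|\partial_vF_u\|^2
 ~\le~C\|F\|_A\|F\|_B+\cC(F)\;.
\]
The missing terms $\|\partial_vF_u\|^2$, with $u$ adjacent to $v$, sum to
at most $C\|F\|_B^2+2\cC(F)$. Put $\bar F_u=E_BF_u$ for $u\in A$. By
\eqref{eq:hodgeB}, Young's inequality and Corollary~\ref{cor:static}(i),
\begin{align}\label{eq:fast-small}
 \|F\|_B^2+\|F-\bar F\|_A^2~\le~\frac Cm\|F\|_A^2+Cm\,\cC(F)\;.
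\end{align}
Moreover, Lemma~\ref{lem:comm} gives
\begin{align}\label{eq:curl-bar}
 \cC(\bar F)~\le~C\,\cC(F)+C\|F-\bar F\|_A^2\;.
\end{align}

It remains to estimate $\bar F$. For $u\in A$, the operator $\partial_u$
preserves the functions that do not depend on $B$. Hence
$E_B\partial_u^*=E_B\partial_u^*E_B$. Also $E_B\partial_B^*=0$. So
\eqref{eq:gauge} shows that $g=\partial_A^*\bar F$ satisfies $E_Bg=0$.

Let $t_u(x)=\bar F_u((x\setminus B)\cup u)$ where $E_Bz_u(x)>0$, and
$t_u(x)=0$ elsewhere. Then $\partial_u^*\bar F_u=\bar F_u-t_uz_u$, and
these two terms have disjoint supports. Neither $\bar F_u$ nor $t_u$
depends on $B$, and
$\|t_u\|^2\le C\pi[z_ut_u^2]=C\|\bar F_u\|^2$. On the one hand,
\eqref{eq:weitz} gives
\[
 \|g\|^2~\ge~\|\bar F\|_A^2+\sum_{u\in A}\|t_uz_u\|^2-\cC(\bar F)\;.
\]
On the other hand, let $f=\sum_{v\in A\setminus u}\pm z_v$. Then
$\Cov_B(z_u,f)=\Cov_B(z_u,E_{B\setminus N_1(u)}f)$, so
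Lemma~\ref{lem:decay} yields
$\sum_{v\in A\setminus u}|\Cov_B(z_u,z_v)|\le C\omega(r-2)$. Therefore
\[
 \|g\|^2=\pi\Big[\Var_B\sum_{u\in A}t_uz_u\Big]
 ~\le~\sum_{u\in A}\|t_uz_u\|^2+C_2\,\omega(r-2)\|\bar F\|_A^2\;,
\]
where $C_2$ depends only on $\Delta$ and $K$. Our second requirement on
$r$ is $C_2\omega(r-2)\le1/2$. It gives $\|\bar F\|_A^2\le2\cC(\bar F)$.
Combining this with \eqref{eq:fast-small} and \eqref{eq:curl-bar}, we
obtain
\[
 \|F\|_{A\cup B}^2~\le~\frac Cm\|F\|_A^2+Cm\,\cC(F)\;.
\]
Choosing $m$ large completes the induction.
\end{proof}

\subsection{A Bochner inequality of bounded range}

Now let $L$ be any $\ell$-local dynamics on $V$, with spectral gap
$\gamma$. Corollary~\ref{cor:static}(i) and the test function
$\one_{v\in x}$ show that $c\le\gamma\le C$. Put
$D_S=\sqrt{c_S/2}\,\nabla_S$, so that $-L=\sum_SD_S^*D_S$.

A \emph{field} is a family $G=(G_S)$ with $G_S$ in the range of $D_S$, and
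$\|G\|^2=\sum_S\|G_S\|^2$. Writing $G_v=D_vg_v$, we associate with it the
one-form $F_v=\partial_vg_v$. Order the sites and put
\[
 \Phi_S(x)=\sum_{v\in S}F_v\big(x\setminus\{u\in S:u>v\}\big)\;.
\]
If $F=\partial f$, then $\Phi_S(x)=f(x)-f(x\setminus S)$, and so
$D_S\Phi_S=D_Sf$. For $\ell\le R\le\infty$ define
\begin{align*}
 \cQ_R(G)&=\sum_{d(S,T)\le\ell}\langle D_S^*G_S,D_T^*G_T\rangle
 +\sum_{\ell<d(S,T)\le R}\|D_TG_S\|^2\;,\\
 \cC_R(G)&=\sum_{0<d(u,v)\le R}\|\partial_uF_v-\partial_vF_u\|^2
 +\sum_S\|G_S-D_S\Phi_S\|^2\;.
\end{align*}
The first sum in $\cQ_R$ is bounded in absolute value by $C\|G\|^2$.

If $d(S,T)>\ell$, then $D_S$ commutes with $D_T^*$. It follows that
$\cQ_\infty(G)\ge\|\sum_SD_S^*G_S\|^2$. Let $Df$ be the orthogonal
projection of $G$ onto the gradient fields. Then
$\sum_SD_S^*G_S=-Lf$ and $\|Lf\|^2\ge\gamma\|Df\|^2$. By
Proposition~\ref{prop:hodge} and finite energy,
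$\|G-Df\|^2\le C\,\cC_\infty(G)$. Hence
\begin{align}\label{eq:Qinf}
 \cQ_\infty(G)~\ge~\gamma\|G\|^2-C\,\cC_\infty(G)\;.
\end{align}
The next result removes all distant pairs from this inequality.

\begin{proposition}\label{prop:range}
For every $\eta>0$ there is $R=R(\Delta,K,J,\ell,\eta)$ such that every
field satisfies
\[
 \cQ_R(G)+R\,\cC_R(G)~\ge~(\gamma-\eta)\|G\|^2\;.
\]
\end{proposition}

\begin{proof}
Let $\alpha_R$ be the infimum of $\cQ_R(G)+R\,\cC_R(G)-\gamma$ over all
systems and dynamics with the given parameters and all fields of norm one.
It is finite and non-decreasing in $R$. Suppose, for a contradiction, that
$\alpha=\lim_R\alpha_R<0$.

Choose radii $4\ell\le r_1<r_2<\dots$ with $r_{k+1}>5r_k$ such that
Corollary~\ref{cor:static}(ii) holds with inner radius $3r_k$, outer
radius $r_{k+1}-2r_k$ and error $1/k$. For $n\ge1$ put $R=r_{2n}$, and
take a system, a dynamics and a field with $\|G\|=1$ and
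\[
 \cQ_R(G)+R\,\cC_R(G)~\le~\gamma+\alpha+1/n\;.
\]
Below, $o(1)$ refers to $n\to\infty$. We have $\cC_R(G)=o(1)$, and the
second sum in $\cQ_R(G)$ is bounded. By the pigeonhole principle there is
$k\in[n,2n)$ with
\begin{align}\label{eq:shell}
 \sum_{r_k-2\ell<d(S,T)\le r_{k+1}}\|D_TG_S\|^2=o(1)\;.
\end{align}

\smallskip
\emph{Step 1: averaging over an annulus.} Let
$\Lambda_S=\{v:r_k<d(v,S)\le r_{k+1}\}$ and $G'_S=E_{\Lambda_S}G_S$. This
is a field, because $E_{\Lambda_S}$ commutes with $D_T$ whenever
$d(S,T)\le r_k-2\ell$. By \eqref{eq:shell} and
Corollary~\ref{cor:static}(i), $\|G-G'\|=o(1)$. Put
\[
 X=\sum_{\ell<d(S,T)\le r_k-2\ell}\|D_T(G_S-G'_S)\|^2\;.
\]
For the pairs in this sum, commutation gives
$\|D_TG'_S\|^2=\|D_TG_S\|^2-\|D_T(G_S-G'_S)\|^2$. For the pairs with
$r_k-2\ell<d(S,T)\le r_k$ we use
$\|D_TG'_S\|^2\le C\sum_{v\in T\setminus\Lambda_S}\|\partial_vG'_S\|^2$.
By Lemma~\ref{lem:comm} and \eqref{eq:shell}, these terms sum to $o(1)$.
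Altogether,
\begin{align}\label{eq:Gprime}
 \cQ_{r_k}(G')\le\gamma+\alpha-X+o(1)\;,\qquad
 \cC_{r_k}(G')\le2\cC_R(G)+2\cC_{r_k}(G-G')\le CX+o(1)\;.
\end{align}
For every fixed $R_0$, the form $\cC_{R_0}$ is bounded, so also
$\cC_{R_0}(G')=o(1)$.

\smallskip
\emph{Step 2: freezing the exterior.} The function $G'_S$ depends on the
spins within distance $r_k$ of $S$ and on those at distance more than
$r_{k+1}$. For $y\in\cX$, define $G^y_S(x)$ by taking the former from $x$
and the latter from $y$. Then $G^y$ is a field, and $D_TG^y_S=0$ for
$d(S,T)>r_k$. Hence $\cQ_\infty(G^y)=\cQ_{r_k}(G^y)$ and
$\cC_\infty(G^y)=\cC_{r_k}(G^y)$.

Polarize the first sum in $\cQ$. Then each term of $\|G'\|^2$,
$\cQ_{r_k}(G')$ and $\cC_{r_k}(G')$ is a multiple of the mean square of a
function that, for some $v$, depends only on the spins in $N_{3r_k}(v)$
and those outside $N_{r_{k+1}-2r_k}(v)$. Replacing $G'$ by $G^y$ and
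averaging over $y\sim\pi$ makes these two groups of spins independent.
This changes each mean square by a factor $1+O(1/n)$. Writing $\EE$ for
the average over $y$, we deduce from \eqref{eq:Gprime} that
\begin{align*}
 \EE\|G^y\|^2&=1+o(1)\;,&
 \EE\,\cQ_\infty(G^y)&\le\gamma+\alpha-X+o(1)\;,\\
 \EE\,\cC_{R_0}(G^y)&=o(1)\;,&
 \EE\,\cC_\infty(G^y)&\le CX+o(1)\;.
\end{align*}

\smallskip
\emph{Step 3: conclusion.} Applying the definition of $\alpha_{R_0}$ to
$G^y$ and averaging gives $\alpha_{R_0}\le\alpha-X+o(1)$. As $R_0$ is
arbitrary, $X=o(1)$. Then $\EE\,\cC_\infty(G^y)=o(1)$, and
\eqref{eq:Qinf} yields $\gamma\le\gamma+\alpha+o(1)$. This contradicts
$\alpha<0$.
\end{proof}

\subsection{The entropic bounds}

\begin{proof}[Proof of Theorem~\ref{thm:entropic}]
The lower bound on $\gamma$ was noted above. Take $R$ from
Proposition~\ref{prop:range} with $\eta/2$ in place of $\eta$. Let
$\Lip(\log\rho)\le\eps\le1$, and for a function $\psi$ put
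\[
 G_S=\sqrt{\hat\rho_S}\,D_S\psi\;.
\]
Since $\hat\rho_S(x)=\hat\rho_S(x^S)$, this is a field, and
$\|G\|^2=\cA(\rho,\psi)$.

In $\cB(\rho,\psi)$, apply Lemma~\ref{lem:square} to all pairs with
$d(S,T)>\ell$, and discard those with $d(S,T)>R$. Each $S$ now occurs in
at most $C_R$ terms. In each term, all values of $\rho$ and $\hat\rho$
agree up to a factor $1+O(\eps)$, and
$|\theta_1\nabla_T\rho|\le C\eps\hat\rho_S$. Since
$D_S^*G_S=-c_S\sqrt{\hat\rho_S}\,\nabla_S\psi$, a termwise comparison
gives
\[
 \cB(\rho,\psi)~\ge~\cQ_R(G)-C_R\,\eps\|G\|^2\;.
\]
Each expression squared in $\cC_R(G)$ vanishes at $x$ if all factors
$\sqrt{\hat\rho}$ in it are replaced by $\sqrt{\rho(x)}$, because
$\cC_R(D\psi)=0$. With finite energy this gives
$\cC_R(G)\le C_R\,\eps^2\|G\|^2$. By Proposition~\ref{prop:range},
\[
 \cB(\rho,\psi)~\ge~
 \big(\gamma-\eta/2-C_R\,\eps-RC_R\,\eps^2\big)\cA(\rho,\psi)\;,
\]
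and it suffices to take $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Take $L,\Pi,\kappa$ from Proposition~\ref{prop:construct} with
$\Lambda=V$, and let $P=e^{tL}\Pi\Sigma$. For bounded $t$, this is an
average of products of heat-bath updates in which each site is updated a
bounded number of times in expectation. By \eqref{eq:Y-lip},
$\Lip(P^*f)\le Ce^{-\kappa t}\Lip(f)$. This proves the claim for the
$L^1$-Wasserstein distance.

Let $\cA_0$ and $\cA_L$ be the metrics of the Glauber dynamics and of $L$.
Fix a sufficiently large constant $n$, and let $\osc_u\psi(x)$ be the
oscillation of $\psi$ on the $N_n(u)$-fiber of $x$. By finite energy, the
three quantities
\begin{align}\label{eq:three}
 \cA_0(\rho,\psi)\;,\qquad\cA_L(\rho,\psi)\;,\qquad
 \sum_u\pi\big[\rho\,(\osc_u\psi)^2\big]
\end{align}
are comparable as long as $\Lip(\log\rho)$ is bounded. We follow an
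arbitrary positive density $\rho$ through the factors of $P$.

The coupling described before Lemma~\ref{lem:sweep} gives
$(\nabla_u\Sigma^*\psi)^2\le\Sigma^*(\osc_u\psi)^2$. The logarithmic mean
is at most the arithmetic mean, and $\Lip(\log\Sigma\rho)\le C_0$. Hence
\[
 \cA_0(\rho,\Sigma^*\psi)\le\sum_u\pi\big[\Sigma\rho\,(\osc_u\psi)^2\big]
 \le C\cA_0(\Sigma\rho,\psi)\;.
\]
From then on the logarithm of the density has bounded Lipschitz constant,
by (b) and \eqref{eq:log-contr}. Apply \eqref{eq:deriv} to $\cA_0$ along
any of the flows in $P$. Distant pairs contribute a non-negative amount by
Lemma~\ref{lem:square}. The other pairs contribute at least $-C\cA_0$ by
\eqref{eq:three}. So each bounded time interval costs only a constant
factor.

Let $\eps$ be given by Theorem~\ref{thm:entropic} for $L$ and
$\eta=\kappa/2$, and recall that $L$ has spectral gap at least $\kappa$.
After $\Pi$ and a bounded amount of time under $L$, the Lipschitz constant
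stays below $\eps$ by \eqref{eq:log-contr}. From that moment, the
derivative of $\cA_L$ in \eqref{eq:deriv} is at least $\kappa\cA_L$. Using
\eqref{eq:three} once more, we conclude that
\[
 \cA_0(\rho,P^*\psi)~\le~Ce^{-\kappa t}\cA_0(P\rho,\psi)\;.
\]
The theorem follows from \eqref{eq:dual} by taking $t$ large.
\end{proof}

\begin{remark}\label{rem:neg}
Some restriction on $\rho$ is necessary in Theorem~\ref{thm:entropic}.
Consider the hard-core model on a single edge $uv$, with birth rate
$\lambda$ and death rate $1$. It is coupling independent with $J=2$. Let
$\psi(\emptyset)=0$ and $\psi(u)=-\psi(v)=1$, and let $\rho$ be
proportional to $2$ at $\emptyset$ and to $1$ elsewhere. Then
\[
 \frac{\cB(\rho,\psi)}{\cA(\rho,\psi)}
 =1+\frac{\theta_2(2,1)-2\lambda\,\theta_1(2,1)}{2\,\theta(2,1)}\;,
\]
which is negative for large $\lambda$.
\end{remark}

\section{Examples}\label{sec:examples}

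We now check coupling independence for the hard-core and lattice Ising
models treated in \cite{EHMT17}. The input is known decay of correlations.

\subsection{A criterion in terms of influences}

Define the total influence at distance $R$ by
\[
 I(R)=\max_{\Lambda,\ u\notin\Lambda,\ x}\
 \sum_{v\in\Lambda:\ d(u,v)=R}
 \big|\nabla_uE_\Lambda\one_{\{v\in\,\cdot\,\}}(x)\big|\;.
\]
The following coupling argument is due to Chen, Liu, Mani and Moitra
\cite{CLMM23}.

\begin{lemma}\label{lem:crit}
If $4I(R)(1+R\log\Delta)\le1$ for some $R\ge2$, then $\pi$ is coupling
independent with constant $2(\Delta+1)^R$.
\end{lemma}

\begin{proof}
Let $J$ be the optimal constant, which is finite since $V$ is finite. Let
$J_k$ be the optimal constant when $\Lambda$ has at most $k$ sites at
distance $R$ from the site $u$ of disagreement. By the Markov property,
$J_0\le(\Delta+1)^R$. If there are $k\ge1$ such sites, one of them can be
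coupled to disagree with probability at most $I(R)/k$. Reveal it. If it
agrees, the remaining cost is at most $J_{k-1}$. Otherwise it is at most
$2J$ by the triangle inequality. Thus $J_k\le J_{k-1}+2JI(R)/k$. Summing
over $k\le\Delta^R$ gives $J\le(\Delta+1)^R+J/2$.
\end{proof}

\subsection{Bounds for the hard-core model}

Here $\lambda_v=\lambda$ and $a_{uv}=0$ in \eqref{eq:pi}.

\begin{corollary}\label{cor:hc}
Let $\Delta\ge3$ and $0<\lambda<\lambda_c(\Delta)$. Then
Theorem~\ref{thm:coarse}(ii) and the conclusions of
Theorems~\ref{thm:entropic} and~\ref{thm:global} hold on every graph of
maximal degree at most $\Delta$, with constants independent of the graph.
\end{corollary}

\begin{proof}
Chen, Liu and Vigoda \cite{CLV23} prove two facts, valid under any
boundary condition. First, the influence of $u$ on $v$ is the sum of the
influences of the root on the free copies of $v$ in Weitz's tree of
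self-avoiding walks from $u$. Second, the absolute influences at depth $k$
of this tree sum to at most $C(1-\alpha)^k$, where $C$ and $\alpha>0$
depend only on $\lambda$ and $\Delta$. A copy of $v$ has depth at least
$d(u,v)$. So $I(R)$ decays exponentially, and Lemma~\ref{lem:crit}
applies.
\end{proof}

The threshold is sharp. For $\lambda>\lambda_c(\Delta)$ there are
$\Delta$-regular bipartite graphs on which the Glauber dynamics has a
bottleneck that is exponentially small in $|V|$ \cite{MWW09,GSV16}. On
these graphs every $\ell$-local dynamics has an exponentially small
spectral gap, by comparison of Dirichlet forms. The bottleneck also
prevents mixing after $O(|V|\log|V|)$ heat-bath updates, which would
follow by iterating Theorem~\ref{thm:global}.

\subsubsection{Long hard rods}

The model of horizontal and vertical rods of length $k$ in
\cite{EHMT17} is the hard-core model on a graph of maximal degree
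$k^2+4k+1$. Corollary~\ref{cor:hc} applies for activities below
$\lambda_c(k^2+4k+1)\sim e/k^2$, uniformly in the size of the box.

\subsection{Bounds for the Ising model}

Let $V$ be a finite subset of $\Z^d$ and let
\[
 \pi(\sigma)\propto\exp\Big(\beta\sum_{uv\in E}\sigma_u\sigma_v
 +\sum_vh_v\sigma_v\Big)\;,\qquad\sigma\in\{-1,1\}^V\;,\quad|h_v|\le h\;.
\]
Boundary conditions are absorbed into the fields. Identifying $\sigma$
with its set of plus spins puts $\pi$ in the form \eqref{eq:pi}.

\begin{corollary}
Let $0\le\beta<\beta_c(d)$. Then Theorem~\ref{thm:coarse}(ii) and the
conclusions of Theorems~\ref{thm:entropic} and~\ref{thm:global} hold with
constants independent of $V$ and of the fields $|h_v|\le h$.
\end{corollary}

\begin{proof}
Ding, Song and Sun \cite{DSS23} show that the covariance of $\sigma_u$ and
$\sigma_v$ under arbitrary external fields is at most the two-point
function at zero field. It is non-negative by the FKG inequality. For
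$\beta<\beta_c(d)$ the zero-field two-point function decays exponentially
\cite{ABF87}. By finite energy, influences are bounded by a constant times
covariances. Since spheres in $\Z^d$ grow polynomially, $I(R)$ decays
exponentially when $V$ is a box, and Lemma~\ref{lem:crit} applies. Any
other $V$ is obtained from a box by fixing spins and adjusting the fields
by a bounded amount, and fixing spins preserves coupling independence.
\end{proof}

For $d=2$ this covers all $\beta<\frac12\log(1+\sqrt2)\approx0.44$. The
global bound $\Ric>0$ of \cite{EHMT17} is obtained for $\beta$ up to about
$0.089$. It remains open whether, on general graphs, the semigroup of the
uniform single-site dynamics for the hard-core model eventually contracts
$\cW$, at a time independent of the graph, throughout the uniqueness
regime.

\end{document}
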